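\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\CPbar}{\overline{\C\P}^2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Fat bundles with an involution and symplectic Fano 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
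\maketitle

\begin{abstract}
Fine and Panov conjectured that $S^4$ and $\CPbar$ are the only closed 4-manifolds with a fat $\SO(3)$-connection of positive sign, and proved this for connections invariant under a circle. We show that, up to homeomorphism, a single involution of positive Lefschetz number is enough. The associated symplectic Fano 6-manifold is then diffeomorphic to $\C\P^3$ or to the flag threefold. There is no moment map in this setting. We use instead two counts of pseudoholomorphic spheres, which disagree unless some sphere is tangent to the connection. As an application, we classify the 4-manifolds which satisfy the Fine--Panov curvature inequality with $W^++s/12>0$ and have $\Z_2\times\Z_2$ symmetry.
\end{abstract}

\section{Overview}

\subsection{The main result}

Throughout, $M$ is a closed connected smooth 4-manifold.

\begin{definition}
A metric connection $A$ in an $\SO(3)$-bundle $E\to M$ is \emph{definite} if its curvature vanishes on no tangent 2-plane. A \emph{symmetry} of $A$ is an automorphism of the $\SO(3)$-bundle which preserves $A$ and covers some diffeomorphism of $M$.
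\end{definition}

These are the fat connections of Weinstein \cite{We} for this group and this dimension. A definite connection orients $M$, makes the unit sphere bundle $Z\subset E$ symplectic, and has a sign. A symmetry is determined by the diffeomorphism it covers, so we also speak of diffeomorphisms preserving $A$. All of this is recalled in \S\ref{review}.

Fine and Panov conjectured that a \emph{positive} definite connection can exist only over $S^4$ and $\CPbar$ (see \cite{FP09} and \cite[Conjecture 7.1]{FP15}). In \cite{FP15} they proved this for connections invariant under a circle action. Our main result replaces the circle by a group of order two.

\begin{theorem}\label{main}
Suppose that $M$ carries a positive definite connection which is preserved by an involution with positive Lefschetz number. Then $M$ is homeomorphic to $S^4$ or $\CPbar$.
\end{theorem}

The hypothesis on the involution is purely homological. It holds, for example, if $\chi(M)>0$ and the involution acts trivially on rational homology. We deduce Theorem~\ref{main} from the following statement about symmetries of any order.

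\begin{theorem}\label{general}
Let $A$ be a positive definite connection over $M$. Suppose that a non-trivial symmetry of finite order fixes pointwise an embedded 2-sphere in $Z$. Then $M$ is homeomorphic to $S^4$ or $\CPbar$, and $Z$ is diffeomorphic to $\C\P^3$ or to the manifold of complete flags in $\C^3$, respectively.
\end{theorem}

\begin{corollary}\label{groups}
The conclusions of Theorem~\ref{general} hold if a positive definite connection is preserved by any one of the following:
\begin{enumerate}
\item an involution with an isolated fixed point;
\item a finite group which fixes a point of $M$ and is not isomorphic to a subgroup of $\SO(3)$;
\item an effective action of $\Z_2^{\,r}$, where $b_1(M)=0$ and $2^{r+1}>\chi(M)$.
\end{enumerate}
\end{corollary}

The sign is essential. Hyperbolic 4-manifolds carry negative definite connections, and many of them have isometric involutions with isolated fixed points.

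These results fall short of the full conjecture in two ways: some symmetry is still assumed, and $M$ is identified only up to homeomorphism. For circle actions, Fintushel's classification supplies the smooth structure, and we recover the theorem of \cite{FP15} in \S\ref{completion}.

\subsection{Relation with symplectic geometry}

When $A$ is positive definite, $Z$ is a symplectic Fano manifold: $c_1(Z)$ is a positive multiple of the symplectic class. It is not known whether every symplectic Fano 6-manifold is diffeomorphic to a Fano threefold. Conjecture 1.4 of \cite{FP15} predicts this in the presence of a Hamiltonian circle action. The work on that conjecture by Lindsay--Panov \cite{LP}, Cho \cite{Cho} and Charton--Kessler \cite{CK} relies, like \cite{FP15}, on a moment map. Theorem~\ref{general} reaches the same conclusion for the manifolds $Z$ using a symmetry which need not even be isotopic to the identity.

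Without a moment map one turns to pseudoholomorphic curves. The fibres of $Z\to M$ are such curves and they cover $Z$. This alone proves nothing, because other spheres in the same homology class may cancel the fibres in a Gromov--Witten count. The role of the symmetry is to rule out this cancellation.

\subsection{Relation with Riemannian geometry}

Let $(M,g)$ be an oriented Riemannian 4-manifold, with scalar curvature $s$, self-dual Weyl curvature $W^+$ and trace-free Ricci curvature $\Ric_0\colon\Lambda^+\to\Lambda^-$. Suppose that
\begin{equation}\label{ineq}
\left(W^++\frac{s}{12}\right)^2>\Ric_0^*\Ric_0
\qquad\text{and}\qquad W^++\frac{s}{12}>0 .
\end{equation}
Then the Levi-Civita connection in $\Lambda^+$ is positive definite \cite[\S3]{FP09}, and $M$ is homeomorphic to a connected sum $n\CPbar$ with $0\le n\le3$ \cite[Theorem 3.12]{FP09}. The conjecture predicts $n\le1$. This is known for anti-self-dual metrics and for Einstein metrics \cite{FKP}, and for metrics with an isometric circle action \cite{FP15}.

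\begin{corollary}\label{riem}
Let $(M,g)$ satisfy \eqref{ineq}. Suppose that its group of orientation-preserving isometries contains $\Z_2\times\Z_2$, or contains an involution which does not act as $-1$ on $H^2(M;\Q)$. Then $M$ is homeomorphic to $S^4$ or $\CPbar$.
\end{corollary}

The theorem of \cite{FP15} is a counterpart of the Hsiang--Kleiner theorem \cite{HK} on positive sectional curvature. By way of comparison, the discrete versions of the latter due to Yang \cite{Ya} and Fang \cite{Fa} use groups of large order.

\subsection{Outline of the proof}

We use an almost complex structure on $Z$ for which the vertical part of the derivative of any holomorphic sphere satisfies a Cauchy--Riemann equation. Call a sphere \emph{horizontal} if this vertical part is zero. A sphere in the class of a fibre is then either horizontal or nowhere tangent to the horizontal distribution.

The key step is in \S\ref{action}. Suppose that a symmetry of prime order $p$ fixes a fibre pointwise, and that there are no horizontal spheres. We count the spheres in the fibre class through two points of that fibre. A characteristic class computation shows that the count is $0$. On the other hand, the symmetry permutes freely all these spheres except the fibre itself, so the count is $\pm1$ modulo $p$. Hence a horizontal sphere exists.

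It remains to extract the topology of $M$. In \S\ref{deformations} we show that deformations of a horizontal sphere are governed by a Cauchy--Riemann operator on a \emph{line} bundle, as they are for curves in a 4-manifold. In \S\ref{topology} we deduce that horizontal spheres of least degree are all counted with the same sign, and that this determines $M$.

Several ingredients are borrowed. The complex structure on the horizontal distribution is that of \v Cap and Eastwood \cite{CE}. Horizontal spheres generalise Bryant's contact curves in $\C\P^3$ \cite{Br}, and local horizontal discs in distributions of this type were studied by Bhowmick \cite{Bh}. Counting zeros to obtain transversality is due to Gromov \cite{Gr} and Hofer--Lizan--Sikorav \cite{HLS}. Our use of minimal families follows McDuff \cite{Mc} and the algebraic theory of rational curves \cite{Ko}, with which Ye \cite{Ye} classified projective contact threefolds. The count modulo $p$ is in the spirit of Smith theory.

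\section{Preliminaries}

\subsection{A review of definite connections}\label{review}

From now on $A$ is positive definite. Write $\pi\colon Z\to M$ for the unit sphere bundle, $Z_m$ for its fibres, and $TZ=V\oplus D$ for the splitting into vertical and horizontal vectors. Identifying $E$ with $\mathfrak{so}(E)^*$, we regard the curvature as a map $E\to\Lambda^2T^*M$, $x\mapsto F_x$. The following facts are proved in \cite[\S2]{FP09}.

\begin{enumerate}
\item[(D1)] There is a unique oriented conformal structure on $M$ for which $F$ is an isomorphism $E\to\Lambda^+$.
\item[(D2)] $Z$ has a natural symplectic form $\omega$. The bundles $V$ and $D$ are $\omega$-orthogonal, and $\omega$ restricts on $D_x\cong T_{\pi(x)}M$ to a positive multiple of $F_x$. Positivity of $A$ means that $x\mapsto F_x/|F_x|$ takes the symplectic orientation of $Z_m$ to the usual complex orientation of the twistor sphere \cite{AHS}.
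\item[(D3)] Let $h\in H^2(Z;\Z)$ be the Euler class of $V$, and put $k=2\chi(M)+3\sigma(M)$. Then $[\omega]$ is a positive multiple of $h$, and
\[
c_1(Z)=2h,\qquad h[Z_m]=2,\qquad h^2=\pi^*p_1(E),\qquad \int_Mp_1(E)=k>0 .
\]
In particular $\int_Zh^3=2k$.
\end{enumerate}

A symmetry commutes with $F$. By (D1), it preserves the orientation of $M$, and its action on $E$ is determined by its action on $M$. The \emph{degree} of a map $u\colon S^2\to Z$ is $\int u^*h$.

\subsection{A review of pseudoholomorphic spheres}\label{spheres}

We use the following standard results for almost complex structures tamed by $\omega$; see \cite[Chapters 2, 3, 5 and Appendix C]{MS}.

\begin{enumerate}
\item[(P1)] A real-linear Cauchy--Riemann operator on a line bundle of degree $n$ over $S^2$ has index $2n+2$. A non-zero solution has exactly $n$ zeros, each counted with its order of vanishing.
\item[(P2)] A non-constant holomorphic sphere has positive degree and is a cover of a simple one. A simple sphere $u$ has finitely many critical points. The points which are critical, or at which $u$ is not injective, form a countable closed set which accumulates only at critical points.
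\item[(P3)] (Gromov compactness.) Take a convergent sequence of almost complex structures and holomorphic spheres of a fixed degree. A subsequence converges to a tree of holomorphic spheres with the same total degree. Each non-constant component is a $C^\infty_{\rm loc}$-limit of reparametrisations, away from finitely many points. If there is only one such component, the convergence is $C^\infty$ after reparametrisation.
\item[(P4)] The moduli space of regular simple unparametrised spheres of degree $d$ is a naturally oriented manifold of dimension $4d$. If the almost complex structure is allowed to vary, then at a simple sphere the linearised equation is surjective. So is the evaluation of its kernel at any finite set of points.
\end{enumerate}

By a \emph{family} we mean a smooth oriented $S^2$-bundle $U\to K$ together with a map $e\colon U\to Z$. Given a submanifold $C\subset U$, let $\Pi_C\to C$ be the pull-back of the family along $C\to K$. It has a tautological section, which we denote by $S$.

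\begin{lemma}\label{bundle}
Let $\Pi\to C$ be an oriented $S^2$-bundle over a closed oriented manifold, with a section $S$.
\begin{enumerate}
\item A class in $H^2(\Pi;\Q)$ which vanishes on $S$ and on the fibres is zero.
\item If $\dim C=2$ and $a\in H^2(\Pi;\Q)$ has degree $a_0$ on every fibre, then
\[
\int_\Pi a^2=2a_0\int_Sa-a_0^2\,(S\cdot S).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Leray--Hirsch, $a$ is the sum of $a_0\,\mathrm{PD}(S)$ and a class pulled back from $C$. Both claims follow.
\end{proof}

\subsection{An adapted almost complex structure}\label{adapted}

Let $\theta$ be a $V$-valued 1-form on $Z$ which is the identity on $V$. Put $D_\theta=\ker\theta$. The curvature of this distribution is
\[
\Omega_\theta\colon\Lambda^2D_\theta\to V,\qquad \Omega_\theta(X,Y)=-\theta[X,Y].
\]
It is the restriction of $\diff^\nabla\theta$, for any connection $\nabla$ in $V$.

First let $\theta=\theta_0$ be the projection with kernel $D$. At $x\in Z_m$, the components of $\Omega$ span the plane $\{F_y:y\perp x\}\subset\Lambda^+$. This plane consists of the real parts of the $(2,0)$-forms of exactly two orthogonal complex structures $\pm J_x$ on $T_mM$. Let $J_x$ be the one whose K\"ahler form has positive inner product with $F_x$. Then $F_x$ tames $J_x$.

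The map $x\mapsto J_x$ is a diffeomorphism from $Z_m$ to the twistor sphere, since it is obtained by normalising the inverse transpose of $F$. It is homotopic to $x\mapsto F_x/|F_x|$. We use it to pull back the complex structure of the twistor sphere to $V$. By (D2), the resulting almost complex structure $J$ on $V\oplus D$ is tamed by $\omega$. The fibres are $J$-holomorphic, and every symmetry of $A$ preserves $J$.

Any plane of 2-forms on $\R^4$ on which the wedge product is definite determines a complex structure up to sign in the same way. So there is a $C^1$-open neighbourhood $\mathcal O$ of $\theta_0$ with the following property. Each smooth $\theta\in\mathcal O$ determines an almost complex structure $J_\theta$, tamed by $\omega$, which equals $J$ on $V$, preserves $D_\theta$, and satisfies
\begin{equation}\label{phi}
\Omega_\theta(X,Y)=\phi(X\wedge_\C Y)
\end{equation}
for a real-linear isomorphism $\phi\colon\Lambda^2_\C D_\theta\to V$. By (D3), $c_1(D_\theta)=h$. We fix a complex-linear connection $\nabla$ in $V$.

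\begin{definition}
A \emph{horizontal sphere} for $\theta\in\mathcal O$ is a non-constant $J_\theta$-holomorphic map $u\colon S^2\to Z$ with $u^*\theta=0$. For $\theta=\theta_0$ we speak of a horizontal sphere for $A$.
\end{definition}

\begin{lemma}\label{beta}
Let $u$ be a $J_\theta$-holomorphic sphere of degree $d$. Then $u^*\theta$ either vanishes identically or has exactly $d-2$ zeros, counted with positive multiplicities.
\end{lemma}

\begin{proof}
The form $u^*\theta$ has type $(1,0)$, so it is a section of a line bundle of degree $d-2$. In a holomorphic coordinate $s+it$, write $u_s=X+b$ with $X\in D_\theta$ and $b\in V$. Then
\[
J(\nabla_s+J\nabla_t)b=\diff^\nabla(u^*\theta)(\partial_s,\partial_t)=\diff^\nabla\theta(X+b,\,J_\theta X+Jb).
\]
By \eqref{phi}, $\Omega_\theta(X,J_\theta X)=0$, so every remaining term on the right contains $b$. Thus $u^*\theta$ solves a real-linear Cauchy--Riemann equation, and (P1) applies.
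\end{proof}

\section{The action on $Z$}\label{action}

\subsection{The fixed locus}

\begin{lemma}\label{fixed}
Let $\tau$ be a non-trivial symmetry of finite order. Each component of its fixed locus $Z^\tau$ is a point, a fibre, or a $J$-holomorphic curve tangent to $D$. Moreover:
\begin{enumerate}
\item every surface in $M^\tau$ is double covered by curves of the last kind;
\item if $\tau$ is an involution, it fixes the whole fibre over each isolated point of $M^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\in M^\tau$. The derivative $\diff\tau_m$ is a non-trivial rotation, and $F$ identifies the action on $E_m$ with the induced action on $\Lambda^+_m$.

Suppose that $m$ lies on a fixed surface. Then $\diff\tau_m$ rotates the normal plane through a non-zero angle, and it rotates $\Lambda^+_m$ through the same angle. So $Z_m$ contains two fixed points, and at each of them $\tau$ fixes no vertical vector. The tangent space to $Z^\tau$ there is a $J$-invariant plane in $D$.

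Suppose that $m$ is isolated. Then $Z^\tau\cap Z_m$ is open in $Z^\tau$, and it is either a pair of points or the whole fibre. For an involution, $\diff\tau_m=-1$ acts trivially on $\Lambda^+_m$.
\end{proof}

The rest of this section proves the following result.

\begin{proposition}\label{existence}
If a symmetry $\tau$ of prime order $p$ fixes a fibre $Z_m$ pointwise, then $A$ has a horizontal sphere.
\end{proposition}

We assume until the end of the section that $A$ has no horizontal sphere.

\subsection{The count vanishes}

\begin{lemma}\label{nearby}
Let $J'$ be sufficiently $C^\infty$-close to $J$. Then the $J'$-holomorphic spheres in the class $[Z_m]$ are simple and form a compact moduli space. For each of them, $\theta_0\circ\diff u\colon TS^2\to u^*V$ is an orientation-preserving isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{beta} and our assumption, there is no $J$-holomorphic sphere of degree 1, and $u^*\theta_0$ is nowhere zero for each $J$-holomorphic sphere of degree 2. By (P3), there is no $J'$-holomorphic sphere of degree 1 either. So spheres of degree 2 are simple and cannot break. By (P3) again, they are $C^1$-close to $J$-holomorphic ones after reparametrisation.
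\end{proof}

Suppose that such a $J'$ is also regular for the class $[Z_m]$. We obtain a family $U\to K$ over a closed oriented 8-manifold. Let $N(J')$ be the degree of the two-point evaluation map $U\times_KU\to Z\times Z$.

\begin{lemma}\label{zero}
$N(J')=0$.
\end{lemma}

\begin{proof}
Let $z$ be a regular value of $e\colon U\to Z$, and put $C=e^{-1}(z)$. Then $e\colon\Pi_C\to Z$ is a map of closed oriented 6-manifolds of degree $\pm N(J')$. It sends the section $S$ to $z$.

By Lemma~\ref{nearby}, the normal bundle of $S$ is isomorphic to the constant bundle $V_z$. Hence $\mathrm{PD}(S)$ restricts to zero on $S$, and $\mathrm{PD}(S)^2=0$. The class $e^*h$ also vanishes on $S$, and it has degree 2 on the fibres. Lemma~\ref{bundle} gives $e^*h=2\,\mathrm{PD}(S)$. Therefore $\pm2kN(J')=\int e^*h^3=0$, and $k>0$.
\end{proof}

\subsection{The count modulo $p$}

Fix distinct points $z_0,z_1\in Z_m$. Let $\mathcal S_0$ be the set of triples $(u,p_0,p_1)$, modulo reparametrisation, where $u$ is $J$-holomorphic in the class $[Z_m]$ and $u(p_i)=z_i$. It is compact. Since $\tau$ fixes $z_0$ and $z_1$, the group $\Z_p$ acts on $\mathcal S_0$ by $u\mapsto\tau\circ u$. The fibre $Z_m$ itself gives a point of $\mathcal S_0$.

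\begin{lemma}\label{fibre}
The fibre is cut out transversely as a point of $\mathcal S_0$. The action of $\Z_p$ on the rest of $\mathcal S_0$ is free.
\end{lemma}

\begin{proof}
If $u$ is $J$-holomorphic, then $f=\pi\circ u$ satisfies $\diff f+J_{u}\circ\diff f\circ j=0$, where $j$ is the complex structure of $S^2$. So the normal part of the linearised operator along the fibre is
\[
\xi\longmapsto\diff\xi+J_x\circ\diff\xi\circ j,\qquad \xi\colon Z_m\to T_mM .
\]
By our choice of complex structure on $V$, this is the same operator as for a twistor line of flat $\R^4$. It is the Dolbeault operator of $\mathcal O(1)\oplus\mathcal O(1)$ \cite{AHS}. It is surjective, and evaluation at two distinct points is an isomorphism on its kernel. The tangential part is the Dolbeault operator of $TS^2$, and the marked points account for the vertical directions at $z_0$ and $z_1$. This proves the first claim.

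Now let $(u,p_0,p_1)$ be fixed by $\tau$. Then $\tau\circ u=u\circ\varphi$ for a M\"obius transformation $\varphi$ fixing $p_0$ and $p_1$. As $\tau$ preserves $\theta_0$ and acts trivially on $V_{z_0}$, we have
\[
\theta_0\circ\diff u_{p_0}=\theta_0\circ\diff u_{p_0}\circ\diff\varphi_{p_0}.
\]
By Lemma~\ref{nearby}, $\theta_0\circ\diff u_{p_0}$ is invertible, so $\diff\varphi_{p_0}=1$. A M\"obius transformation with two fixed points and multiplier 1 is the identity. Hence $u$ takes values in $Z^\tau$. By Lemma~\ref{fixed}, $Z_m$ is a component of $Z^\tau$, so $u$ parametrises the fibre. Since $p$ is prime, the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
For an endomorphism $\zeta$ of $TZ$ anticommuting with $J$, put $J_\zeta=e^\zeta Je^{-\zeta}$. By (P4) and compactness, we can choose a finite-dimensional space $P$ of such endomorphisms, and a small ball $B\subset P$ about $0$, with two properties.
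\begin{itemize}
\item The moduli space of pairs $(u,\zeta)$, with $\zeta\in B$ and $u$ a $J_\zeta$-holomorphic sphere in the class $[Z_m]$, is cut out transversely.
\item The point $(z_0,z_1)$ is a regular value of two-point evaluation on this moduli space.
\end{itemize}
After adding the $\tau$-translates of $P$, we may take $P$ and $B$ to be invariant.

The preimage of $(z_0,z_1)$ is an oriented $\Z_p$-manifold $\mathcal S$ with $\dim\mathcal S=\dim P$. The projection $\rho\colon\mathcal S\to B$ is proper and equivariant, and $\rho^{-1}(0)=\mathcal S_0$. Computing the degree of $\rho$ at a generic $\zeta$, we find $\deg\rho=\pm N(J_\zeta)$. This is $0$ by Lemma~\ref{zero}.

We now compute the degree at $\zeta=0$. By Lemma~\ref{fibre}, the fibre is an isolated zero of $\rho$ and contributes $\pm1$. The other zeros form a compact set, with a relatively compact invariant neighbourhood $W$ on which $\Z_p$ acts freely. On $W$, the map $\rho$ is a section of the vector bundle $(W\times P)/\Z_p\to W/\Z_p$. So it has a small equivariant perturbation transverse to zero, and the zeros of this perturbation form free orbits.

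If $p$ is odd, $\tau$ preserves the orientation of $P$, and so also the natural orientation of $\mathcal S$. Each orbit then contributes $\pm p$. If $p=2$, each orbit contributes an even number. In both cases $\deg\rho\equiv\pm1\pmod p$, a contradiction.
\end{proof}

\section{Deformations of horizontal spheres}\label{deformations}

The aim of this section is to turn one horizontal sphere, possibly with critical points, into a smooth compact family. To do so we allow $\theta$ to vary in $\mathcal O$. We drop the subscript $\theta$ from $D$, $J$ and $\Omega$.

\subsection{The linearised equations}

Choose distinct points $q_1,\dots,q_{d-1}\in S^2$. By Lemma~\ref{beta}, the horizontal spheres of degree $d$ are the zeros of
\[
\Phi(u,\theta)=\Big(\diff u+J\circ\diff u\circ j,\ (u^*\theta)^{1,0}(q_1),\dots,(u^*\theta)^{1,0}(q_{d-1})\Big).
\]
We work with maps of class $W^{2,4}$. For fixed $\theta$, this is a Fredholm problem of index $(6+4d)-2(d-1)=2d+8$.

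Let $u$ be horizontal. A first-order variation of $(u,\theta)$ is a pair $(\xi,\eta)$, where $\xi=\xi_V+\xi_D$ is a section of $u^*TZ$ and $\eta$ is a $V$-valued 1-form on $Z$ vanishing on $V$. Let $\mathcal D(\xi,\eta)\in\Omega^{0,1}(u^*D)$ be the variation of the $D$-component of $\diff u+J\circ\diff u\circ j$. Let $\Psi(\xi,\eta)\in\Omega^1(u^*V)$ be the variation of $u^*\theta$. Put $L=(\mathcal D,\Psi)$.

Define a real-linear connection in $u^*V$ by $\hat\nabla y=\nabla y+\diff^\nabla\theta(y,\diff u)$. Cartan's formula gives
\begin{equation}\label{Psi}
\Psi(\xi,\eta)=\hat\nabla\xi_V+\Omega(\xi_D,\diff u)+u^*\eta .
\end{equation}
We call a pair $(\epsilon,\kappa)\in\Omega^{0,1}(u^*D)\oplus\Omega^1(u^*V)$ \emph{compatible} if, in holomorphic coordinates,
\begin{equation}\label{compatible}
\diff^{\hat\nabla}\kappa(\partial_s,\partial_t)=\Omega\big(\epsilon(\partial_s),u_t\big).
\end{equation}

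\begin{lemma}\label{linear}
$L$ takes values in compatible pairs. The linearisation of $\Phi$ is $L$ followed by an isomorphism from the space of compatible pairs to the target.
\end{lemma}

\begin{proof}
For an arbitrary map and an arbitrary form in $\mathcal O$, split $u_s=X_s+b_s$ and $u_t=X_t+b_t$ into horizontal and vertical parts. Put $\varepsilon=X_s+JX_t$. By \eqref{phi}, $\Omega(X_s,X_t)=\Omega(\varepsilon,JX_s)$. Hence
\[
\diff^\nabla(u^*\theta)(\partial_s,\partial_t)=\Omega(\varepsilon,JX_s)+\diff^\nabla\theta(b_s,X_t)-\diff^\nabla\theta(b_t,X_s)+\diff^\nabla\theta(b_s,b_t).
\]
At a horizontal sphere, $\varepsilon$, $b_s$ and $b_t$ all vanish. Differentiating there gives \eqref{compatible} for $(\epsilon,\kappa)=L(\xi,\eta)$.

The linearisation of $\Phi$ is $L$ followed by
\[
(\epsilon,\kappa)\longmapsto\big(\epsilon,\ 2\kappa^{0,1},\ \kappa^{1,0}(q_1),\dots,\kappa^{1,0}(q_{d-1})\big).
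\]
Given $\epsilon$ and $\kappa^{0,1}$, equation \eqref{compatible} is an inhomogeneous Cauchy--Riemann equation for $\kappa^{1,0}$, on a line bundle of degree $d-2$. By (P1), prescribing $d-1$ values makes it an injective problem of index zero. So it has a unique solution.
\end{proof}

\subsection{Immersed spheres}

In this subsection $\theta$ is fixed, and we write $L_0=L(\,\cdot\,,0)$.

\begin{lemma}\label{immersed}
Let $u$ be an immersed horizontal sphere of degree $d$, and let $\xi\in\ker L_0$.
\begin{enumerate}
\item Either $\xi=\diff u(v)$ for a holomorphic vector field $v$, or $\xi_V$ has exactly $d$ zeros, counted with their orders.
\item If $\xi(p)$ is tangent to $u$, then $\xi_V$ vanishes at $p$ to order at least 2.
\item If $\xi(p)=0$ and $\nabla\xi(p)$ takes values tangent to $u$, then the order is at least 3.
\end{enumerate}
Moreover, the linearisation of $\Phi(\,\cdot\,,\theta)$ at $u$ is surjective.
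\end{lemma}

\begin{proof}
By \eqref{phi} and \eqref{Psi},
\begin{equation}\label{scalar}
\phi^{-1}\hat\nabla\xi_V=-\xi_D\wedge_\C\diff u .
\end{equation}
The right-hand side has type $(1,0)$. So $\phi^{-1}\xi_V$ solves a real-linear Cauchy--Riemann equation in the line bundle $u^*\Lambda^2_\C D$, which has degree $d$. If $\xi_V\not\equiv0$, we apply (P1). If $\xi_V\equiv0$, then \eqref{scalar} shows that $\xi=\diff u(v)$ for a vector field $v$, and $\mathcal D\xi=0$ says that $v$ is holomorphic. This proves 1.

In cases 2 and 3 we have $\xi_V(p)=0$, and the right-hand side of \eqref{scalar} vanishes at $p$ to order at least 1 and 2 respectively. The claims follow.

Finally, 1 gives $\dim\ker L_0\le6+2(d+1)$. This is the index, so the cokernel is zero.
\end{proof}

\subsection{Spheres with critical points}

\begin{lemma}\label{local}
Let $u$ be horizontal and $p\in S^2$. Trivialise the complex bundles $D$ and $V$ near $u(p)$. Every sufficiently small disc $B$ centred at $p$ has the following property. Given a smooth compatible pair $(\epsilon,\kappa)$ on $\overline B$ and $c\in\C^2$, there is a smooth $\xi$ on $B$ with $L_0\xi=(\epsilon,\kappa)$ and $\partial\xi_D(p)=c$.
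\end{lemma}

\begin{proof}
Identify $B$ with the unit disc by a dilation. In our trivialisations, $L_0\xi$ equals $(2\bar\partial\xi_D,\diff\xi_V)$ plus terms of order zero. The coefficients of these terms tend to zero in $C^1$ as $B$ shrinks.

For a 1-form $\kappa$, let $G\kappa$ be the function of mean zero for which $\kappa-\diff G\kappa$ is coclosed and has no normal component on the boundary. It is found by solving a Neumann problem, and $G\colon W^{1,4}\to W^{2,4}$ is bounded. As $B$ shrinks, the operator $\xi\mapsto(\mathcal D\xi,G\Psi\xi,\partial\xi_D(p))$ converges in norm to
\[
\xi\longmapsto\big(2\bar\partial\xi_D,\ \xi_V-\text{mean}(\xi_V),\ \partial\xi_D(p)\big).
\]
The limit is surjective, when the second component is taken among functions of mean zero. So for small $B$ we can solve $\mathcal D\xi=\epsilon$, $G\Psi\xi=G\kappa$ and $\partial\xi_D(p)=c$.

The form $\delta=\Psi\xi-\kappa$ is then coclosed with no normal component, so $\|\delta\|_{L^2}\le \mathrm{const}\cdot\|\diff\delta\|_{L^2}$. By compatibility, $\diff^{\hat\nabla}\delta=0$. Since $\hat\nabla-\diff$ is small, $\delta=0$. Elliptic regularity shows that $\xi$ is smooth in $B$.
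\end{proof}

\begin{lemma}\label{onto}
Let $u$ be a simple horizontal sphere.
\begin{enumerate}
\item Every smooth compatible pair is $L(\xi,\eta)$ for some smooth $(\xi,\eta)$.
\item If $\diff u(p)=0$, then $(\xi,\eta)\mapsto\nabla\xi(p)$ maps $\ker L$ onto $\Hom_\C(T_pS^2,D_{u(p)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), the critical and non-injective points can be covered by finitely many disjoint discs as in Lemma~\ref{local}, with each critical point at a centre. Slightly smaller closed discs still cover them. Let $R$ be the complement of the smaller discs. Then $u|_R$ is an embedding and $u^{-1}(u(R))=R$.

Given a compatible pair, solve the equation on each disc and cut off. The error $(\epsilon_1,\kappa_1)$ is a compatible pair with compact support in $R$. As $u$ is transverse to $V$, there is a form $\eta$ which vanishes on $V$, vanishes near $u(S^2\setminus R)$, and satisfies $u^*\eta=\kappa_1$. After subtracting $L(0,\eta)$, the error has the form $(\epsilon_2,0)$ and is still supported in $R$.

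By \eqref{compatible} and \eqref{phi}, $\epsilon_2$ takes values tangent to $u$. So $\epsilon_2=\diff u\circ\mu$ for some $\mu\in\Omega^{0,1}(TS^2)$. Solve $2\bar\partial v=\mu$ on $S^2$. Then $L(\diff u(v),0)=(\epsilon_2,0)$, which proves 1.

For 2, apply this construction to the zero pair, with an arbitrary value of $\partial\xi_D(p)$. Add a holomorphic vector field to $v$ so that $v(p)=0$. Then $\diff u(v)$ vanishes to second order at $p$, and $\nabla\xi(p)$ is that of the local solution. The terms of order zero in $L_0$ vanish at $p$ together with $\diff u$. Hence $\diff\xi_V(p)=0$ and $\bar\partial\xi_D(p)=0$, while $\partial\xi_D(p)$ is as prescribed.
\end{proof}

\subsection{A compact family}

\begin{proposition}\label{family}
Suppose that $A$ has a horizontal sphere. Then there are $\theta\in\mathcal O$, an integer $d\geq1$, and a family $U\to K$, $e\colon U\to Z$, with the following properties.
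\begin{enumerate}
\item $K$ is a closed connected manifold of dimension $2d+2$. It is a component of the moduli space of unparametrised horizontal spheres of degree $d$ for $\theta$, and $T_uK=\ker L_0/\mathfrak{sl}_2(\C)$.
\item The derivative of $e$ along the fibres, viewed as a section of $\Hom_\C(T_{U/K},e^*D)$, is transverse to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be the least degree of a horizontal sphere for any form in $\mathcal O$, and let $\theta_1$ realise it. Horizontality passes to underlying simple spheres and to the components of a Gromov limit. So horizontal spheres of degree $d$ are simple and cannot break. By (P3), as $\theta$ ranges over a compact set, they form a compact space modulo reparametrisation.

Both conclusions of Lemma~\ref{onto} are open conditions, and by Lemma~\ref{linear} they are invariant under reparametrisation. So there is a finite-dimensional space $P$ of forms $\eta$ which suffices for both of them, at every horizontal sphere of degree $d$ for every $\theta$ in a small ball in $\theta_1+P$. The pairs $(u,\theta)$, modulo the free and proper action of $\PSL(2,\C)$, then form a non-empty manifold $\mathcal K$. In the universal curve over $\mathcal K$, the critical points form a transversely cut out submanifold $\mathcal C$ of codimension 4.

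As $\dim\mathcal C=\dim\mathcal K-2$, some pair in $\mathcal K$ is immersed. By Lemma~\ref{immersed}, the projection $\mathcal K\to\theta_1+P$ is a submersion at this pair, so its image has non-empty interior. By Sard's theorem, the image contains a common regular value $\theta$ of this projection and of $\mathcal C\to\theta_1+P$. Take for $K$ a component of the fibre of $\mathcal K$ over $\theta$.
\end{proof}

\section{The topology of $M$}\label{topology}

In this section we prove the following.

\begin{proposition}\label{recognition}
If $A$ has a horizontal sphere, then $M$ is simply connected and its intersection form is $0$ or $\langle-1\rangle$.
\end{proposition}

We fix a family as in Proposition~\ref{family}. Let $\ell\in H_2(Z;\Z)$ be the class of its spheres, and put $v=\pi_*\ell$.

\subsection{A map of non-zero degree}

Put $r=\lceil d/2\rceil$, and let $U^r$ be the $r$-fold fibre product of $U$ over $K$. If $d$ is odd, set $X=U^r$ and $Y=Z^r$. If $d$ is even, set
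\[
X=\big\{(u,p_1,\dots,p_r,\lambda):\lambda\in\P(D_{u(p_1)}),\ \diff u(T_{p_1}S^2)\subset\lambda\big\},
\qquad Y=\P(D)\times Z^{r-1}.
\]
In the even case, $X$ is a closed manifold by Proposition~\ref{family}(2). It is the blow-up of $U^r$ along the locus where $\diff u(p_1)=0$. In both cases $\dim X=\dim Y$, and there is an evaluation map $\mathrm{ev}\colon X\to Y$.

\begin{lemma}\label{degree}
$K$ is orientable, and $\mathrm{ev}$ has non-zero degree.
\end{lemma}

\begin{proof}
Let $K^\circ\subset K$ be the set of immersed spheres. Let $X^\circ\subset X$ be the set where $u\in K^\circ$ and the $p_i$ are distinct. We claim that $\mathrm{ev}$ is a local diffeomorphism on $X^\circ$.

Let $(\xi,\dot p_1,\dots,\dot p_r)$ lie in the kernel of its derivative. Then $\xi(p_i)=-\diff u(\dot p_i)$, so by Lemma~\ref{immersed}, $\xi_V$ vanishes to order at least 2 at each $p_i$. If $d$ is even, use $\mathfrak{sl}_2(\C)$ to arrange $\dot p_1=0$. Then $\xi(p_1)=0$. Since $\lambda$ is stationary, $\nabla\xi(p_1)$ takes values tangent to $u$, and the order at $p_1$ is at least 3. In both cases $\xi_V$ has at least $d+1$ zeros. So $\xi$ comes from $\mathfrak{sl}_2(\C)$, and we may take $\xi=0$. Then every $\dot p_i=0$, proving the claim.

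The space of $r$ distinct points on $S^2$ is connected. So $K^\circ$ has a unique orientation for which $\mathrm{ev}$ preserves orientation throughout $X^\circ$. The complement of $K^\circ$ is the image of a closed manifold of dimension $\dim K-2$. Paths and loops can be pushed off it, so the orientation extends over $K$. This orients $X$.

The set $\mathrm{ev}(X\setminus X^\circ)$ has measure zero, whereas $\mathrm{ev}(X^\circ)$ is open and non-empty. Hence some point of $Y$ has a non-empty preimage contained in $X^\circ$. Every point of this preimage counts $+1$ towards the degree.
\end{proof}

\subsection{Spheres through a point of $M$}

We choose a closed oriented submanifold $C\subset U$ as follows.
\begin{itemize}
\item If $d=1$, take $C=(\pi\circ e)^{-1}(m)$ for a generic $m\in M$.
\item If $d\ge2$, take $C=e^{-1}(z)$ for a generic $z\in Z$.
\end{itemize}
Write $\Pi=\Pi_C$ and $f=\pi\circ e\colon\Pi\to M$. In both cases $f$ is constant on the section $S$.

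\begin{lemma}\label{sweep}
The map $f^*\colon H^4(M;\Q)\to H^4(\Pi;\Q)$ is non-zero. If $d\ge3$, then $e^*\colon H^*(Z;\Q)\to H^*(\Pi;\Q)$ is injective.
\end{lemma}

\begin{proof}
\emph{The case $d=1$.} By Lemma~\ref{degree}, $e\colon U\to Z$ has degree $n\neq0$. So $C$ is a surface and $\int_Se^*h=2n$. Since $\pi^*E\cong V\oplus\R$ and $E\cong\Lambda^+$, the class $h$ reduces modulo 2 to $\pi^*w_2(M)$. As $h(\ell)=1$, Wu's formula shows that $v\cdot v$ is odd.

Let $\alpha\in H^2(M;\Q)$ be Poincar\'e dual to $v$. Applying Lemma~\ref{bundle} to $f^*\alpha$ and to $e^*h$, and using (D3), we obtain
\[
(v\cdot v)\deg f=-(v\cdot v)^2\,(S\cdot S),\qquad k\deg f=4n-S\cdot S .
\]
If $\deg f$ were zero, these would give $S\cdot S=0$ and then $n=0$.

\emph{The case $d=2$.} The critical points form a 4-dimensional submanifold of $U$, so their image misses the generic point $z$. Thus $C$ is a surface, and taking tangent lines defines a map $\lambda\colon C\to\P(D_z)$. It has non-zero degree by Lemma~\ref{degree}. The derivative $\diff u$ identifies the normal bundle of $S$ with $\lambda^*\mathcal O(-1)$, so $S\cdot S\ne0$. By Lemma~\ref{bundle}, $k\deg f=\int_\Pi e^*h^2=-4\,S\cdot S\neq0$.

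\emph{The case $d\ge3$.} Here $r\ge2$. Let $X_z\subset X$ and $Y_z\subset Y$ be the loci where the first point is $z$. For generic $z$, the map $X_z\to Y_z$ is a map of closed oriented manifolds of non-zero degree, so it is injective on rational cohomology. Therefore so is evaluation at the second point, $X_z\to Z$. This map factors through $e\colon\Pi\to Z$. Finally, $\pi^*$ is injective by Leray--Hirsch.
\end{proof}

\begin{lemma}\label{simply}
$M$ is simply connected, and no non-zero class in $H^2(M;\Q)$ vanishes on $v$. In particular $b_2(M)\le1$.
\end{lemma}

\begin{proof}
On each component of $\Pi$, the fundamental group is carried by $S$. So $f$ lifts to the universal cover $\widetilde M$. By Lemma~\ref{sweep}, $H^4(\widetilde M;\Q)\ne0$. Hence $\widetilde M$ is compact and $\pi_1(M)$ is finite.

By Lemma~\ref{sweep} and Poincar\'e duality, $f^*$ is injective on $H^2(M;\Q)$. A class which vanishes on $v$ pulls back to zero by Lemma~\ref{bundle}, so it is zero.

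The pull-back of $A$ to $\widetilde M$ is positive definite and has a horizontal sphere. So what we have just proved applies to it, and $\chi(\widetilde M)\le3$. On the other hand, $\chi(\widetilde M)=|\pi_1(M)|\,\chi(M)\ge2|\pi_1(M)|$. Thus $\pi_1(M)$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recognition}]
It remains to exclude the intersection form $\langle+1\rangle$. Suppose that it occurs, so that $k=9$. Let $\alpha$ generate $H^2(M;\Z)$. By Lemma~\ref{simply}, $\alpha(v)\neq0$. The non-zero class
\[
a=h-c\,\pi^*\alpha,\qquad c=d/\alpha(v),
\]
vanishes on $\ell$.

If $d=1$, then $e^*a\in H^2(U;\Q)$ is pulled back from the 4-manifold $K$, so its cube is zero. As $e\colon U\to Z$ has non-zero degree, $a^3=0$. But (D3) gives $\int_Za^3=2k+6c^2>0$.

If $d\ge2$, then $e$ is constant on $S$, so $a$ pulls back to zero on $\Pi$ by Lemma~\ref{bundle}. For $d\ge3$ this contradicts Lemma~\ref{sweep}. For $d=2$ it gives $e^*h^2=c^2f^*\alpha^2$, and hence $k=c^2$ because $\deg f\neq0$. This says that $9\,\alpha(v)^2=4$, which is impossible.
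\end{proof}

\subsection{Completion of the proofs}\label{completion}

\begin{proof}[Proof of Theorem~\ref{general}]
Passing to a power, we may assume that the symmetry has prime order. By Lemma~\ref{fixed}, the fixed sphere is either horizontal or a fibre. In the second case, Proposition~\ref{existence} provides a horizontal sphere. So Proposition~\ref{recognition} applies. By Freedman's classification \cite{Fr}, $M$ is homeomorphic to $M_0=S^4$ or $\CPbar$.

Closed simply connected smooth 4-manifolds with isomorphic intersection forms are $h$-cobordant \cite{Wa}. Extend $E$ over an $h$-cobordism from $M$ to $M_0$. Its restriction to $M_0$ has the same $w_2$ and $p_1$ as $\Lambda^+M_0$, so these two bundles are isomorphic \cite{DW}. The unit sphere bundle is then a simply connected $h$-cobordism from $Z$ to the twistor space of $M_0$. By the $h$-cobordism theorem \cite{Sm}, $Z$ is diffeomorphic to this twistor space, which is $\C\P^3$ or the flag manifold.
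\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Lefschetz number of an involution is the Euler characteristic of its fixed set. Our involution preserves orientation, so its fixed set consists of points and closed surfaces. Some component has positive Euler characteristic, and so is a point, a sphere or a projective plane. In each case Lemma~\ref{fixed} gives a fixed 2-sphere in $Z$, and Theorem~\ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
In case 1, the involution fixes a fibre by Lemma~\ref{fixed}. In case 2, some non-trivial element acts trivially on the fibre over the fixed point. In case 3, the average of the Lefschetz numbers over the group is the alternating sum of the dimensions of the invariant rational cohomology. This is at least 2, since $b_1=b_3=0$. So the Lefschetz numbers of the non-trivial elements add up to at least $2^{r+1}-\chi(M)>0$, and one of them is positive. The proof of Theorem~\ref{main} then gives a fixed 2-sphere in $Z$.
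\end{proof}

\begin{proof}[Proof of Corollary~\ref{riem}]
We know that $M$ is homeomorphic to $n\CPbar$ with $n\le3$, and we may suppose $n\ge2$. An involution which is not $-1$ on $H^2(M;\Q)$ has trace at least $2-n$ there. Its Lefschetz number is therefore at least $4-n>0$, and Theorem~\ref{main} applies. In $\Z_2\times\Z_2$, the three involutions cannot all act as $-1$, since each is the product of the other two.
\end{proof}

\begin{remark*}
Here is how to recover the theorem of \cite{FP15}. A circle-invariant definite connection is positive, and the action on $Z$ is Hamiltonian, so it has fixed points \cite[\S3.1]{FP15}.

Suppose that the circle has an isolated fixed point in $M$. If both weights there are odd, this point is also isolated for the involution in the circle. If one weight is even, the point lies on a surface which is fixed by the involution and rotated by the circle. This surface is a sphere or a projective plane.

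Suppose instead that there are only fixed surfaces $\Sigma_i$. Then $\sum\Sigma_i\cdot\Sigma_i=0$ and $\chi(\Sigma_i)+\Sigma_i\cdot\Sigma_i>0$, by \cite[Theorem 2.5 and Proposition 2.10]{FP15}. So one of them is a sphere.

In every case Theorem~\ref{general} applies. A simply connected 4-manifold with a circle action is diffeomorphic to $S^4$ or to a connected sum of copies of $S^2\times S^2$, $\C\P^2$ and $\CPbar$, by \cite{Fi} and the Poincar\'e conjecture. This gives the diffeomorphism type of $M$.
\end{remark*}

\section{Open questions and further directions}

The symmetry was used only to produce a horizontal sphere. So the topological form of the Fine--Panov conjecture would follow from a positive answer to the next question.

\begin{question}
Does every positive definite connection over a closed 4-manifold have a horizontal sphere?
\end{question}

Among non-free symmetries of prime order, two kinds of fixed component escape our method: surfaces with $\chi\le0$, and isolated points over which the fibre is rotated. In both cases the proof of Lemma~\ref{fibre} breaks down, because a rotation of the domain can match the rotation of $V$. For involutions of a manifold satisfying \eqref{ineq}, the only case left is that of $2\CPbar$ and $3\CPbar$ with an involution acting as $-1$ on $H^2$.

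Finally, our argument sees the smooth structure of $Z$ but not that of $M$.

\begin{question}
In Theorem~\ref{general}, must $M$ be diffeomorphic to $S^4$ or $\CPbar$? Must $(Z,\omega)$ be symplectomorphic to the corresponding Fano threefold?
\end{question}

\end{document}
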